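# Distributive Laws in the Extended Boom Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the no-iteration presentation of distributive laws, we decide for each of the 256 ordered pairs of monads in the extended Boom hierarchy (trees, lists, bags, sets and their relatives, with or without an empty structure) whether the first distributes over the second. This happens for exactly 61 pairs, which completes a classification left open in the work of Zwart and Marsden. The same method shows that the non-empty list monad distributes over itself in exactly eighteen ways.

**Contents.** 1. Introduction. 2. Boom monads. 3. Constructions of distributive laws. 4. Classification of distributive laws.

## 1. Introduction

Monads on the category of sets describe both algebraic theories and the data types of functional programming. The composite of two monads $(T,u,m)$ and $(P,\eta,\mu)$ need not be a monad. The standard way of making it one is Beck's notion [1] of a *distributive law of $T$ over $P$*. This is a natural transformation $\lambda\colon TP\to PT$ such that
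$$\lambda\circ uP=Pu,\qquad \lambda\circ T\eta=\eta T,$$
$$\lambda\circ mP=Pm\circ\lambda T\circ T\lambda,\qquad \lambda\circ T\mu=\mu T\circ P\lambda\circ\lambda P.$$

Whether such a law exists is a delicate question even for very simple monads. The usual test family is the Boom hierarchy of trees, lists, bags and sets [11], in the extended form of Bunkenburg [2]. One takes a single binary operation and asks for any selection of four properties: a unit ($\mathsf U$), associativity ($\mathsf A$), commutativity ($\mathsf C$) and idempotence ($\mathsf I$). We name each of the sixteen resulting monads by its properties, and write $\mathsf B$ when there are none. Thus $\mathsf U$, $\mathsf{UA}$, $\mathsf{UAC}$ and $\mathsf{UACI}$ are binary trees, lists, bags and finite sets. Their non-empty versions are $\mathsf B$, $\mathsf A$, $\mathsf{AC}$ and $\mathsf{ACI}$.

Manes and Mulry [7, 8] constructed many laws in this family. In particular, every member without $\mathsf I$ distributes over each of the four monads in
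$$\mathcal K=\{\mathsf{AC},\mathsf{ACI},\mathsf{UAC},\mathsf{UACI}\},$$
and non-empty lists distribute over themselves. Negative results begin with an argument of Plotkin [13] and the work of Klin and Salamanca [5]. They were developed systematically by Zwart and Marsden [16], who proved for instance that lists do not distribute over lists.

These results decide the 64 pairs in which both monads have a unit, along with a number of others. Many entries of the full table, all involving a monad without a unit, were left open [15]. More recent work gives general forms of the standard construction [3] and uniqueness results over the powerset monad [4].

We complete the table by changing the presentation of the problem. Building on [9, 10], Walker [14] presents a distributive law as an operator
$$(-)^\lambda\colon \mathbf{Set}(X,PTY)\to\mathbf{Set}(TX,PTY)$$
subject to three axioms, in which neither monad is iterated. Think of $T$ as forming products and $P$ as forming sums, so that $PTX$ is a set of polynomials. A law is then a multiplication of polynomials which satisfies the equations of $T$, extends the multiplication of monomials, and commutes with substitution.

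Nothing here asks that multiplication distribute over addition in the usual sense. This makes unfamiliar laws easy to verify. In the other direction, compatibility with substitution constrains the polynomials $(x+y)z$ and $x(y+z)$ enough to exclude all remaining pairs. The outcome is as follows.

| $T$ | the monads $P$ over which $T$ distributes | number |
|---|---|---|
| $\mathsf B$ | those in $\mathcal K$, and $\mathsf B,\mathsf A,\mathsf C,\mathsf I,\mathsf{AI},\mathsf U,\mathsf{UA}$ | 11 |
| $\mathsf C,\ \mathsf{AC}$ | those in $\mathcal K$, and $\mathsf B,\mathsf A,\mathsf C,\mathsf I,\mathsf{AI}$ | 9 each |
| $\mathsf A$ | those in $\mathcal K$, and $\mathsf B,\mathsf A,\mathsf I,\mathsf{AI}$ | 8 |
| $\mathsf U,\ \mathsf{UA}$ | those in $\mathcal K$, and $\mathsf A$ | 5 each |
| $\mathsf{UC},\ \mathsf{UAC}$ | those in $\mathcal K$ | 4 each |
| $\mathsf I$ | $\mathsf B,\mathsf A,\mathsf C,\mathsf{AC}$ | 4 |
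| $\mathsf{AI}$ | $\mathsf B,\mathsf A$ | 2 |
| $\mathsf{CI},\mathsf{ACI},\mathsf{UI},\mathsf{UAI},\mathsf{UCI},\mathsf{UACI}$ | none | 0 |

When both monads have a unit, a law exists only if $T$ is not idempotent and $P\in\mathcal K$. Both conditions fail in general. Idempotent semigroups distribute over non-empty lists, and exactly one monad of the hierarchy, that of non-empty binary trees, distributes over lists.

The method can also find all laws between a given pair. Three laws of the non-empty list monad over itself appear in [7, 16], and we show that there are exactly eighteen. We do not enumerate the laws for the other pairs, nor decide when $PT$ has a monad structure which does not come from a distributive law.

### 1.1. Structure of the paper

Section 2 recalls the Boom monads and puts their distributive laws in substitution form. Section 3 gives six families of laws:

1. the "expansion" laws, which multiply out sums as usual;
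2. the "collapsing" laws, which first reduce both factors to monomials;
3. the "one-sided" laws, which reduce only one factor;
4. the "projection" laws, which discard a factor;
5. the "concatenation" laws, which multiply only the two adjacent summands;
6. the "exponential" laws, in which the right factor acts on the left one.

Section 4 proves that no other pair admits a law, and then treats non-empty lists. We prove the previously known entries as well, and indicate their sources as they arise.

## 2. Boom monads

### 2.1. The sixteen monads

**Definition 2.1.1.** A *Boom monad* is the free algebra monad on $\mathbf{Set}$ for one binary operation subject to some of the equations
$$\mathsf U\colon\ 1x=x=x1,\qquad \mathsf A\colon\ (xy)z=x(yz),\qquad \mathsf C\colon\ xy=yx,\qquad \mathsf I\colon\ xx=x.$$
The constant $1$ is present exactly when $\mathsf U$ is imposed. A Boom monad is *linear* if it does not have $\mathsf I$. It is *ideal* if it has neither $\mathsf I$ nor $\mathsf U$, so the ideal ones are $\mathsf B,\mathsf A,\mathsf C,\mathsf{AC}$.

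*Remark 2.1.2.* We use the following standard descriptions of the free algebras.

- The set of generators occurring in an element is well defined. For a linear monad, so is the number of occurrences of each generator.
- Imposing $\mathsf U$ adjoins one new element, the unit, to the free algebra.
- Without $\mathsf A$, the elements other than the unit are binary trees with leaves labelled by generators. The trees are unordered if $\mathsf C$ holds. If $\mathsf I$ holds, no vertex has two equal subtrees.
- With $\mathsf A$ but not $\mathsf C$, elements are represented by words. The order in which the generators first appear does not depend on the representative.

Several obstructions will come down to the following fact.

**Lemma 2.1.3.** *Let $P$ be a Boom monad not in $\mathcal K$, and let $p,q\in P\{x,y\}$ each involve both $x$ and $y$. Then for distinct generators $e_{11},e_{12},e_{21},e_{22}$ we have*
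$$p\big(q(e_{11},e_{12}),q(e_{21},e_{22})\big)\neq q\big(p(e_{11},e_{21}),p(e_{12},e_{22})\big).$$

*Proof.* Imposing more of the four equations preserves equalities and occurring generators. So it suffices to treat $\mathsf{UAI}$ and $\mathsf{UCI}$. Regard $(e_{ij})$ as a matrix.

For $\mathsf{UAI}$, the first two distinct generators to appear form a row on the left side and a column on the right side.

For $\mathsf{UCI}$, graft the trees $q(e_{11},e_{12})$ and $q(e_{21},e_{22})$ onto the leaves of $p$. Distinct subtrees of $p$ remain distinct, since by idempotence the homomorphism $e_{1j}\mapsto x$, $e_{2j}\mapsto y$ undoes the grafting. The grafted tree is therefore the normal form of the left side. It has a pair of sibling leaves, and every such pair is a row. In the normal form of the right side, every such pair is a column. ∎

**Convention.** From now on $T$ and $P$ are Boom monads. We write $T$ multiplicatively, with unit $1$ if there is one, and $P$ additively, with unit $0$ if there is one. Sums need not be associative or commutative.

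Elements of $TX$ are *monomials* and elements of $PTX$ are *polynomials*. We regard $X\subseteq TX\subseteq PTX$. The monomials occurring in a polynomial are its *summands*. If $T$ is linear, the *degree* of a monomial is its number of variable occurrences. If $P$ is linear, summands are counted with multiplicity, and their number is the *length* $|f|$ of $f$. If $P$ is ideal, we call $f$ *compound* when $|f|\geq2$. In that case every polynomial is either a monomial or compound.

### 2.2. Distributive laws in no-iteration and substitution form

Write $(-)^T$ and $(-)^P$ for the Kleisli extension operators of the two monads [6]. The following is the one-dimensional no-iteration presentation of [14, Section 1], which simplifies [10, Theorem 6.2].

**Theorem 2.2.1** (Walker). *Distributive laws of $T$ over $P$ correspond bijectively to operators $(-)^\lambda\colon\mathbf{Set}(X,PTY)\to\mathbf{Set}(TX,PTY)$, natural in $X$, such that*
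$$f^\lambda\circ u=f,\qquad (\eta\circ k)^\lambda=\eta\circ k^T,\qquad \big((g^\lambda)^P\circ f\big)^\lambda=(g^\lambda)^P\circ f^\lambda$$
*for all $f\colon X\to PTY$, $k\colon X\to TY$ and $g\colon Y\to PTZ$.*

For Boom monads this takes a concrete form.

**Proposition 2.2.2.** *Distributive laws of $T$ over $P$ correspond bijectively to families of binary products on the sets $PTX$ such that:*

- **(S1)** *the product satisfies the equations of $T$, with the monomial $1$ as unit if $T$ has $\mathsf U$;*
- **(S2)** *on monomials it is the product of $TX$;*
- **(S3)** *for each $g\colon X\to PTY$, the substitution $g^\sharp\colon PTX\to PTY$ preserves products.*

*Here $g^\sharp$ is obtained by extending $g$ first to a $T$-homomorphism on $TX$, and then to a $P$-homomorphism on $PTX$.*

*Proof.* Given an operator, put $\alpha=\mathrm{id}^\lambda\colon TPTY\to PTY$, so that $f^\lambda=\alpha\circ Tf$. The first axiom gives $\alpha\circ u=\mathrm{id}$. The third axiom with $g=\mathrm{id}$ and $f=\eta$, together with the second, gives $\alpha\circ T\alpha=\alpha\circ m$. Thus $\alpha$ is a $T$-algebra structure, and $f^\lambda$ is the homomorphism extending $f$.

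The second axiom now says that $\eta\colon TY\to PTY$ is a $T$-homomorphism. The third says that $g^\sharp=(g^\lambda)^P$ is one. This gives (S1)–(S3). Conversely, given such products, let $f^\lambda$ be the homomorphism extending $f$. The three axioms follow from the uniqueness of such extensions, and the two constructions are mutually inverse. ∎

*Remark 2.2.3.* The transformation $\lambda\colon TPX\to PTX$ is the $T$-homomorphism extending $Pu$. The maps $Pm$ and $\mu T\circ P\lambda$ are substitutions, so Beck's axioms can be checked directly on generators. This description is also closely related to the composite theories of [12], on which the arguments of [16] are based.

Given a law, we write $f(h_1,\dots,h_n)$ for the result of substituting polynomials $h_i$ for the variables of $f$. Substitutions preserve sums, products and units, so any identity remains true after substitution. The next lemma will be used constantly.

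**Lemma 2.2.4.** *For any distributive law the following hold.*

1. *A substitution of monomials for variables replaces each summand by a monomial. If $P$ is linear, it preserves length.*
2. *Every variable of $g^\sharp f$ occurs in $g(x)$ for some variable $x$ of $f$.*
3. *If $P$ is ideal, no substitution lowers length.*

*Proof.* For (1), such a substitution is $P(k^T)$ for some $k\colon X\to TY$. For (2), the polynomials with variables in $Z\subseteq Y$ form the image of the substitution $PTZ\to PTY$, so they are closed under all the operations. For (3), each summand is replaced by a polynomial of length at least one. ∎

Reversing all products turns a law into another law, its *mirror image*. Reversing all sums also turns laws into laws.

## 3. Constructions of distributive laws

In each construction below (S2) is immediate. Once (S1) is known, $g^\sharp$ preserves sums, $0$, and products of two monomials by its definition. Only the other products need attention in (S3).

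### 3.1. Expansion laws

These laws go back to Beck [1], and in this generality to Manes and Mulry [7].

**Proposition 3.1.1.** *If $T$ is linear and $P\in\mathcal K$, then $\big(\sum_i s_i\big)\big(\sum_j t_j\big)=\sum_{i,j}s_it_j$ defines a law.*

*Proof.* The formula is well defined on finite bags and on finite sets of monomials, and it is a $P$-homomorphism in each argument. Each variable occurs exactly once on each side of $\mathsf U$, $\mathsf A$ and $\mathsf C$. So (S1), like (S3), reduces to the case of monomials. ∎

### 3.2. Collapsing laws

**Definition 3.2.1.** Suppose neither $T$ nor $P$ has $\mathsf U$. A *collapse* is a monomial $k(x,y)$ which, as a binary operation on each $TX$, satisfies the equations of $P$. We write $\kappa\colon PTX\to TX$ for the map which fixes monomials and satisfies $\kappa(f+h)=k(\kappa f,\kappa h)$.

For example, $k=x$ is a collapse whenever $P\in\{\mathsf B,\mathsf A,\mathsf I,\mathsf{AI}\}$, and then $\kappa$ selects the first summand. If $T$ has $\mathsf C$, then $k=xy$ is a collapse for $P=\mathsf C$.

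**Lemma 3.2.2.** *Suppose a product satisfies (S1), (S2) and $\kappa(fh)=\kappa(f)\kappa(h)$. Then $\kappa g^\sharp=\kappa g^\sharp\kappa$ for every $g$.*

*Proof.* The restriction of $\kappa g^\sharp$ to monomials preserves products, and hence preserves the operation $k$. So both sides take $+$ to $k$. They agree on monomials. ∎

**Proposition 3.2.3.** *If $T$ is ideal and $k$ is a collapse, then $fh=\kappa(f)\kappa(h)$ defines a law.*

*Proof.* We have $\kappa(fh)=\kappa(f)\kappa(h)$, so the equations $\mathsf A$ and $\mathsf C$ are inherited from $TX$. By Lemma 3.2.2,
$$g^\sharp(fh)=g^\sharp(\kappa f)\,g^\sharp(\kappa h)=(\kappa g^\sharp\kappa f)(\kappa g^\sharp\kappa h)=(\kappa g^\sharp f)(\kappa g^\sharp h)=g^\sharp(f)\,g^\sharp(h).\qquad∎$$

*Remark 3.2.4.* For $T=P=\mathsf A$, the laws which select the first or the last summand appear in [16].

### 3.3. One-sided laws

Let $P\in\{\mathsf B,\mathsf A\}$, so that summands are ordered. Fix one of three rules: *first*, *last* or *all*. For a monomial $t$, let $f\triangleleft t$ be the result of multiplying the corresponding summands of $f$ on the right by $t$.

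**Proposition 3.3.1.** *Let $P\in\{\mathsf B,\mathsf A\}$. For $T=\mathsf A$, the product $fh=f\triangleleft\kappa(h)$ defines a law for each of the following choices of collapse and rule:*
$$(x,\text{first}),\quad(x,\text{all}),\quad(y,\text{last}),\quad(y,\text{all}),\quad(xy,\text{last}),\quad(yx,\text{first}).$$
*For $T=\mathsf{AI}$, the choice $(x,\text{first})$ defines a law.*

*Proof.* In each case $\kappa(f\triangleleft t)=\kappa(f)t$, so $\kappa(fh)=\kappa(f)\kappa(h)$. Together with $(f\triangleleft s)\triangleleft t=f\triangleleft st$, this gives associativity. For $T=\mathsf{AI}$, the product $ff$ replaces the first summand $s$ of $f$ by $ss=s$, so $ff=f$.

By Lemma 3.2.2, neither $g^\sharp(fh)$ nor $g^\sharp(f)g^\sharp(h)$ changes when $h$ is replaced by $\kappa(h)$. So in (S3) we may take $h$ to be a monomial. According to the rule, the product $(f_1+f_2)h$ equals
$$f_1h+f_2,\qquad f_1+f_2h,\qquad\text{or}\qquad f_1h+f_2h,$$
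for all polynomials $f_1,f_2,h$. Now (S3) follows by induction on $|f|$. ∎

### 3.4. Projection laws

**Proposition 3.4.1.** *Let $T\in\{\mathsf B,\mathsf I\}$ and let $P$ be ideal. Multiply monomials as in $TX$, and put $fh=f$ if $f$ or $h$ is compound. This defines a law.*

*Proof.* A compound $f$ satisfies $ff=f$, so (S1) holds. If $f$ or $h$ is compound, then so is $g^\sharp f$ or $g^\sharp h$. Both $g^\sharp(fh)$ and $g^\sharp(f)g^\sharp(h)$ are then $g^\sharp f$. ∎

### 3.5. Concatenation laws

For $T=\mathsf A$ the following law is due to Manes and Mulry [7].

**Proposition 3.5.1.** *If $T\in\{\mathsf A,\mathsf U,\mathsf{UA}\}$ and $P=\mathsf A$, then a law is defined by*
$$(s_1+\dots+s_i)(t_1+\dots+t_j)=s_1+\dots+s_{i-1}+s_it_1+t_2+\dots+t_j.$$

*Proof.* Inspection shows that this product is unital or associative whenever that of $TX$ is. All polynomials satisfy $(f_1+f_2)h=f_1+f_2h$ and $f(h_1+h_2)=fh_1+h_2$. So (S3) follows by induction on $|f|+|h|$. ∎

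### 3.6. Exponential laws

**Proposition 3.6.1.** *Let $T=\mathsf B$ and $P\in\{\mathsf U,\mathsf{UA}\}$. If $h$ has summands $t_1,\dots,t_n$ from left to right, where $n\geq0$, let $fh$ be obtained by replacing each summand $s$ of $f$ by $(\cdots((st_1)t_2)\cdots)t_n$. This defines a law.*

*Proof.* Condition (S1) is empty. All polynomials satisfy
$$0h=0,\qquad(f_1+f_2)h=f_1h+f_2h,\qquad f0=f,\qquad f(h_1+h_2)=(fh_1)h_2.$$
The first two identities give (S3) for a monomial $h$, by induction on $|f|$. The last two then give it in general, by induction on $|h|$. ∎

*Remark 3.6.2.* If sums are written as products and $fh$ as $f^h$, these four identities become the usual rules for exponents.

## 4. Classification of distributive laws

We now show that these constructions reach every pair which admits a law.

**Theorem 4.0.1.** *Let $T$ and $P$ be Boom monads. A distributive law $TP\to PT$ exists if and only if one of the following holds:*

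1. *$T$ is linear and $P\in\mathcal K$;*
2. *$T$ is ideal and $P\in\{\mathsf B,\mathsf A,\mathsf I,\mathsf{AI}\}$, or $T\in\{\mathsf C,\mathsf{AC}\}$ and $P=\mathsf C$;*
3. *$T=\mathsf{AI}$ and $P\in\{\mathsf B,\mathsf A\}$;*
4. *$T\in\{\mathsf B,\mathsf I\}$ and $P$ is ideal;*
5. *$T\in\{\mathsf U,\mathsf{UA}\}$ and $P=\mathsf A$;*
6. *$T=\mathsf B$ and $P\in\{\mathsf U,\mathsf{UA}\}$.*

*These are the 61 pairs in the table of Section 1.*

Existence in case $(n)$ was proved in Subsection $3.n$. For the converse we divide the pairs outside case (1) as follows.

| $T$ | $P$ | obstruction |
|---|---|---|
| has $\mathsf I$ | has $\mathsf U$ or $\mathsf I$ | Proposition 4.1.1 |
| has $\mathsf I$ | ideal | Proposition 4.1.2 |
| linear | $\mathsf I,\mathsf{AI},\mathsf{CI},\mathsf{UI},\mathsf{UAI},\mathsf{UCI}$ | Proposition 4.2.1 |
| linear | $\mathsf U,\mathsf{UA},\mathsf{UC}$ | Proposition 4.3.4 |
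| linear, with $\mathsf U$ | $\mathsf B,\mathsf A,\mathsf C$ | Proposition 4.4.2 |
| ideal | $\mathsf B,\mathsf A,\mathsf C$ | Corollary 4.5.3 |

In the last row, the only pair not listed in the theorem is $T=\mathsf A$, $P=\mathsf C$.

Throughout this section we suppose that a law is given, and put
$$L(x,y,z)=(x+y)z,\qquad R(x,y,z)=x(y+z),\qquad W(a,b,c,d)=(a+b)(c+d).$$
These are polynomials in distinct variables. By (S3),
$$W=L(a,b,c+d)=R(a+b,c,d).\tag{4.1}$$
Passing to the mirror image exchanges the roles of $L$ and $R$.

### 4.1. Idempotent products

If $T$ has $\mathsf I$, then
$$W(a,b,a,b)=a+b.\tag{4.2}$$
The first result uses Plotkin's technique of identifying variables [13], as developed in [16].

**Proposition 4.1.1.** *If $T$ has $\mathsf I$, then $P$ is ideal.*

*Proof.* By (4.2), each summand of $W$ has all its variables in $\{a,c\}$ or all in $\{b,d\}$.

Suppose $P$ has $\mathsf U$. By Lemma 2.2.4(2), no summand of $W(a,0,0,d)$ involves both $a$ and $d$. But $W(a,0,0,d)=ad$.

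Suppose $P$ has $\mathsf I$. Then $W(a,a,c,c)=ac$, so each summand of $W$ is $ac$ or $bd$. Thus $W=p(ac,bd)$ for some $p\in P\{x,y\}$, and (4.2) gives $W=ac+bd$. It follows that $L=W(x,y,z,z)=xz+yz$ and $R=W(x,x,y,z)=xy+xz$. Now (4.1) shows that $ad$ is a summand of $W$, a contradiction. ∎

**Proposition 4.1.2.** *If $T$ has $\mathsf I$ and $P$ is ideal, then either $T=\mathsf I$, or $T=\mathsf{AI}$ and $P\in\{\mathsf B,\mathsf A\}$.*

*Proof.* By (4.2), $W$ has length two and involves at least one variable. We claim that exactly one of $L$ and $R$ is compound.

Suppose both are. Then every product with a compound factor is compound. If $z$ occurred in $L$, the polynomial $L(a,b,c+d)$ would have length at least three. So $z$ does not occur in $L$, and the variables of $W$ lie in $\{a,b\}$. By the mirror argument they lie in $\{c,d\}$, which is impossible. In particular $T$ does not have $\mathsf U$, since otherwise $L(x,y,1)=x+y$ and $R(1,y,z)=y+z$ would make both compound.

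Suppose both are monomials. Then the product of a monomial and $c+d$, in either order, is a monomial, while $(c+d)(c+d)=c+d$. Since $L(a,b,c+d)$ is compound, $L$ can involve only $z$. So the variables of $W$ lie in $\{c,d\}$, and by the mirror argument in $\{a,b\}$. This is again impossible, and the claim follows.

If $T$ had $\mathsf C$, then $L$ and $R$ would have equal length. Hence $T\in\{\mathsf I,\mathsf{AI}\}$.

Finally let $T=\mathsf{AI}$ and suppose $P$ has $\mathsf C$. We may assume that $R$ is a monomial and $L$ is compound. Exchanging $y$ and $z$ fixes $R$, and so fixes the order in which its variables first appear. Hence neither $y$ nor $z$ occurs, and $R=x$. Thus $xh=x$ for every compound $h$, which gives the false equation
$$xw=(x(y+z))w=x\,L(y,z,w)=x.\qquad∎$$

### 4.2. Idempotent sums

**Proposition 4.2.1.** *If $T$ is linear, $P$ has $\mathsf I$ and $P\notin\mathcal K$, then $T$ is ideal and $P\in\{\mathsf I,\mathsf{AI}\}$.*

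*Proof.* We have $L(x,x,z)=xz$. As $T$ is linear, each summand of $L$ is therefore $xz$ or $yz$, and there is at least one. So $L=p(xz,yz)$, and likewise $R=q(xy,xz)$, for some $p,q\in P\{x,y\}$. Equation (4.1) becomes
$$p\big(q(ac,ad),q(bc,bd)\big)=q\big(p(ac,bc),p(ad,bd)\big).$$
By Lemma 2.1.3, one of $p$ and $q$ omits a variable. Up to mirror image, we may assume that $x$ or $y$ is absent from $L$.

Then $P$ does not have $\mathsf C$, which would make $L$ symmetric in $x$ and $y$. It does not have $\mathsf U$, which would give $L(x,0,z)=xz$ and $L(0,y,z)=yz$. Lastly $T$ does not have $\mathsf U$, which would give $L(x,y,1)=x+y$. ∎

### 4.3. Sums with a zero

In this subsection $T$ is linear and $P\in\{\mathsf U,\mathsf{UA},\mathsf{UC}\}$. We have
$$L(x,0,z)=xz,\qquad L(0,y,z)=yz.\tag{4.3}$$
Put $l(x)=x0$ and $r(x)=0x$. When $T$ has a unit these polynomials vanish, and Zwart and Marsden [16] deduce an impossible interchange equation. Without a unit they need not vanish, as Proposition 3.6.1 shows. Even if they do vanish, we must allow for extra summands in $L$, and we remove these by truncating the degree.

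**Lemma 4.3.1.** *The polynomials $l$ and $r$ are not both zero.*

*Proof.* Suppose they are. Then $0$ is absorbing. Setting some variables to $0$ therefore deletes the summands which involve them and leaves the others unchanged.

We first claim that substituting sums of variables into a monomial $t$ of degree $n$ produces only summands of degree at least $n$. The result is obtained by renaming variables in some $t'(f_1,\dots,f_n)$, where $t'$ has $n$ distinct variables occurring once each, and the $f_i$ are sums of variables from pairwise disjoint sets $Y_i$. Setting the variables of any one $Y_i$ to $0$ makes this polynomial zero. So each of its summands involves a variable from every $Y_i$. Renaming preserves degrees, and the claim follows.

By (4.3) and $L(x,y,0)=0$, the polynomial $L$ has one summand $xz$ and one summand $yz$, and all its other summands involve all three variables. Let $\pi$ be the $P$-homomorphism which sends monomials of degree at least three to $0$ and fixes the others. Then $\pi L=p(xz,yz)$, where $p$ is $x+y$ or $y+x$. Likewise $\pi R=q(xy,xz)$, where $q$ is $x+y$ or $y+x$.

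Apply $\pi$ to (4.1). By the claim, the other summands of $L$ and $R$ contribute nothing, so
$$p\big(q(ac,ad),q(bc,bd)\big)=\pi W=q\big(p(ac,bc),p(ad,bd)\big).$$
This contradicts Lemma 2.1.3. ∎

If $T$ had $\mathsf U$, then $l(1)=r(1)=0$, and Lemma 2.2.4(1) would give $l=r=0$. Hence $T$ is ideal. In particular $0$ is the only polynomial without variables, so $0\cdot0=0$.

Define the *weight* $\|f\|$ as the sum of the degrees of the summands of $f$. Only $0$ has weight zero, and only the variables have weight one.

**Lemma 4.3.2.** *If $f$ and $h$ are non-zero, then*
$$\|fh\|\geq\|f\|+\|h\|,\qquad\|f0\|\geq\|l\|\,\|f\|,\qquad\|0f\|\geq\|r\|\,\|f\|.$$

*Proof.* Replace the summands of $f$ and $h$ by distinct new variables $x_i$ and $y_j$, and let $G$ be the product of the two resulting polynomials. Setting all variables except $x_i$ and $y_j$ to $0$ turns $G$ into $x_iy_j$. So every new variable occurs in $G$. We recover $fh$ by substituting the original summands into $G$, which proves the first inequality.

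It follows that a monomial of degree $n$ in one variable, evaluated at $f$, has weight at least $n\|f\|$. Apply this to the summands of $l$ and $r$, using $f0=l(f)$ and $0f=r(f)$. ∎

**Lemma 4.3.3.** *One of $l$ and $r$ is zero.*

*Proof.* Suppose not. Then $\|fh\|\geq\|f\|+\|h\|$ holds for all $f$ and $h$. So when some variables of a monomial are set to $0$, the weight of the result is at least the number of remaining variable occurrences.

The polynomial $L(x,0,z)=xz$ has length one and weight two. Hence exactly one summand of $L$ involves $x$ or $z$, and it contains each of them once. The same holds for $y$ and $z$. Every summand involves some variable, so $L$ is a single monomial containing each of $x,y,z$ once.

Write $L$ as a bracketed product of three letters, and set $y=0$. Exactly one of the two multiplications has a zero factor. Since the result has weight two, this multiplication does not raise the weight of its other factor. By Lemma 4.3.2, we get $l(x)=x$ if $y$ is a right factor, and $r(x)=x$ if $y$ is a left factor. In either case, setting $y=0$ just erases $y$ from $L$. The same reasoning applies to $x$.

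If $T$ has $\mathsf C$, then $l=r$, so $l(x)=r(x)=x$. Otherwise (4.3) shows that $z$ is the last letter of $L$. The first letter is then $x$ or $y$, and it is a left factor, so $r(x)=x$. The mirror argument gives $l(x)=x$.

Thus $0$ is a two-sided unit for the product, and $L(x,y,0)$ is a monomial. But $L(x,y,0)=(x+y)0=x+y$. ∎

**Proposition 4.3.4.** *If $T$ is linear and $P\in\{\mathsf U,\mathsf{UA},\mathsf{UC}\}$, then $T=\mathsf B$ and $P\neq\mathsf{UC}$.*

*Proof.* We have shown that $T$ is ideal and that exactly one of $l,r$ is zero. So $T$ does not have $\mathsf C$. Up to mirror image we may assume $l=0$ and $r\neq0$.

Suppose $T=\mathsf A$. Then $f\,r(x)=(f0)x=r(x)$ for every $f$. All positive powers of $r(x)$ therefore equal $r(x)$, so $r(r(x))$ has length $|r|^2$. On the other hand $r(r(x))=(0\cdot0)x=r(x)$. Hence $r$ is a monomial, contradicting $y\,r(x)=r(x)$. So $T=\mathsf B$.

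Suppose $P=\mathsf{UC}$. By (4.3), one summand $t$ of $L$ satisfies $t(x,0,z)=xz$, and all the others vanish at $y=0$. As $L$ is symmetric in $x$ and $y$, the monomial $t(y,x,z)$ is also a summand. It differs from $t$, because $t$ is an ordered tree involving $x$. So it vanishes at $y=0$, that is, $t(0,x,z)=0$. Setting $x=0$ in both equations gives $r(z)=t(0,0,z)=0$, a contradiction. ∎

### 4.4. Products with a unit

In this subsection $T$ is linear and $P\in\{\mathsf B,\mathsf A,\mathsf C\}$. The first lemma does not need a unit, and will be used again later.

**Lemma 4.4.1.** *Suppose $L=s+t$ and $R=s'+t'$, where*
$$s\in\{x,xz,zx\},\quad t\in\{y,yz,zy\},\quad s'\in\{y,xy,yx\},\quad t'\in\{z,xz,zx\}.$$
*Then $z$ occurs exactly once in $L$, and $x$ exactly once in $R$. Moreover $P=\mathsf A$ and $T$ does not have $\mathsf C$.*

*Proof.* Let $z$ occur $n$ times in $L$, and let $x$ occur $n'$ times in $R$. The product of a variable and a sum of two variables has length two. So (4.1) gives $|W|=2+n=2+n'$.

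If $n=0$, then $a+b=W=c+d$, which is false. If $n=2$, replace every summand in (4.1) by its set of variables. This gives
$$(\{a,c\}+\{a,d\})+(\{b,c\}+\{b,d\})=(\{a,c\}+\{b,c\})+(\{a,d\}+\{b,d\}),$$
contrary to Lemma 2.1.3. So $n=n'=1$.

Now $W$ is the sum, in some order, of one of $a,b$ and a polynomial of length two. It is also the sum of one of $c,d$ and a polynomial of length two. This is impossible for trees, ordered or not, so $P=\mathsf A$.

If $T$ had $\mathsf C$, the renaming $a\leftrightarrow c$, $b\leftrightarrow d$ would fix the list $W$, and hence each of its summands. But one of these summands is a variable. ∎

**Proposition 4.4.2.** *If $T$ has $\mathsf U$, then $P=\mathsf A$ and $T\in\{\mathsf U,\mathsf{UA}\}$.*

*Proof.* For a variable $z$ not in $f$, setting $z=1$ shows that $|fz|=|f|=|zf|$. By Lemma 2.2.4(3), we get $|fh|\geq\max(|f|,|h|)$ for all $f$ and $h$. If both are compound, then $fh$ is a substitution instance of $W$, so $|fh|\geq|W|$.

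Since $L(x,y,1)=x+y$, we have $L=s(x,z)+t(y,z)$, where $x$ occurs once in the monomial $s$ and $y$ occurs once in the monomial $t$. By (4.1),
$$|W|=|s(a,c+d)|+|t(b,c+d)|.$$
If $z$ occurred more than once in $s$, evaluating $s(a,c+d)$ would involve a product of two compound polynomials. This would give $|s(a,c+d)|\geq|W|$, which is impossible. So $z$ occurs at most once in $s$, and likewise in $t$. The mirror argument applies to $R$, and Lemma 4.4.1 finishes the proof. ∎

### 4.5. Non-empty lists

Finally let $T=\mathsf A$ and $P\in\{\mathsf A,\mathsf C\}$. Monomials are now non-empty words, and associativity gives
$$L(x,y,z)\,w=L(x,y,zw),\qquad w\,R(x,y,z)=R(wx,y,z),\tag{4.4}$$
$$R(x,y,z)\,w=x\,L(y,z,w).\tag{4.5}$$
We will use the next two lemmas together with their mirror images.

**Lemma 4.5.1.** *If $R$ is a monomial, then $P=\mathsf A$ and $R=x\,k(y,z)$, where $k(x,y)$ is one of the collapses $x$, $y$, $xy$, $yx$. Moreover $fh=f\,\kappa(h)$ for all $f$ and $h$.*

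*Proof.* By (4.4), the letter $w$ occurs exactly once in $R(wx,y,z)$, namely at the start. So $R=x\,k(y,z)$ for a possibly empty word $k$.

If $k$ is empty, then $xh=x$ for every compound $h$. Equation (4.5) reads $xw=x\,L(y,z,w)$, which forces $L(x,y,z)=z$. Then (4.1) gives $a+b=c+d$, which is false. So $k$ is non-empty. It is therefore not symmetric in its two variables, and so $P\neq\mathsf C$.

We have $f(h_1+h_2)=f\,k(h_1,h_2)$ for all polynomials. Using this repeatedly to expand $x((y+z)+w)=x(y+(z+w))$, we obtain
$$k(k(y,z),w)=k(y,k(z,w)).$$
If the two variables occur $i$ and $j$ times in $k$, then counting $y$ and $w$ gives $i^2=i$ and $j=j^2$. This leaves the four stated words. The last assertion follows by induction on $|h|$. ∎

**Lemma 4.5.2.** *If $L$ is compound, then $L=xz^i+yz^j$ with $i,j\in\{0,1\}$, where $z^0$ denotes the empty word.*

*Proof.* Every product whose first factor is compound is now compound. For any decomposition $L=L_1+L_2$, equation (4.4) gives
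$$L(L_1,L_2,w)=L(x,y,zw).$$
The right side has length $|L|$. So for each summand $t$ of $L$, the polynomial $t(L_1,L_2,w)$ is a monomial, and it is a summand of $L(x,y,zw)$.

No summand $t$ begins with $z$. Otherwise the monomial $t(L_1,L_2,w)$ would be $w$ or a product $wh$. If $h$ is compound, then $R$ must be a monomial, and $wh=w\,\kappa(h)$ by Lemma 4.5.1. In every case the word begins with $w$, whereas no summand of $L(x,y,zw)$ does.

Suppose $|L|\geq3$. By rebracketing if $P=\mathsf A$, or exchanging the two parts if $P=\mathsf C$, we can choose the decomposition with $L_1$ compound, and also with $L_2$ compound. The first choice shows that no summand begins with $x$, and the second that none begins with $y$. This is impossible. Hence $L=s+t$ for words $s$ and $t$, each beginning with $x$ or $y$.

If $P=\mathsf C$, then $L$ is symmetric in $x$ and $y$, so we may take $s$ to begin with $x$ and $t$ with $y$. Comparing first letters gives
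$$s(s,t,w)=s(x,y,zw),\qquad t(s,t,w)=t(x,y,zw).\tag{4.6}$$
If $P=\mathsf A$, these equations hold directly. Count the occurrences of letters from $\{x,y\}$ in (4.6). This shows that if $x$ occurs in $s$, then it occurs once and $y$ is absent from $s$. Likewise, if $y$ occurs in $t$, then it occurs once and $x$ is absent from $t$.

We check that for $P=\mathsf A$ too, $s$ begins with $x$ and $t$ with $y$. If both began with $x$, then $y$ would be absent from $L$. Then $L(x,y+z,w)$ would have length two, while the equal polynomial $L(x+y,z,w)$ would have length at least four. For the same reason they cannot both begin with $y$. If $s$ began with $y$ and $t$ with $x$, the two sides of the first equation in (4.6) would begin with different letters.

Thus $s=xz^i$ and $t=yz^j$. Now (4.6) gives $xz^iw^i=x(zw)^i$, so $i\leq1$. Similarly $j\leq1$. ∎

**Corollary 4.5.3.** *There is no distributive law of $\mathsf A$ over $\mathsf C$.*

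*Proof.* By Lemma 4.5.1, both $L$ and $R$ would be compound. By Lemma 4.5.2 they would satisfy the hypothesis of Lemma 4.4.1, which forces $P=\mathsf A$. ∎

This completes the proof of Theorem 4.0.1. The same two lemmas give the enumeration announced in the introduction.

**Theorem 4.5.4.** *The non-empty list monad has exactly eighteen distributive laws over itself:*

1. *the four collapsing laws with $k\in\{x,y,xy,yx\}$;*
2. *the six one-sided laws and their six mirror images;*
3. *the concatenation law and the law obtained from it by reversing sums.*

*Proof.* These are laws by Section 3, and they have distinct pairs $(L,R)$. Conversely, let a law be given.

Suppose $L$ and $R$ are monomials. By Lemma 4.5.1 we have $R=x\,k(y,z)$ and $L=k'(x,y)\,z$, with $k$ and $k'$ among the four collapses. Equation (4.5) gives $k=k'$. The same lemma then gives $fh=\kappa(f)\kappa(h)$.

Suppose $R=x\,k(y,z)$ is a monomial and $L=xz^i+yz^j$ is compound. Equation (4.5) becomes
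$$k(y,z)\,w=k(yw^i,zw^j).$$
For $k(x,y)=x$ this says $i=1$, and for $k(x,y)=y$ it says $j=1$. For $k(x,y)=xy$ it says $(i,j)=(0,1)$, and for $k(x,y)=yx$ it says $(i,j)=(1,0)$. These are the six choices of Proposition 3.3.1. We have $fh=f\,\kappa(h)$, and induction on $|f|$ using $L$ shows that this is $f\triangleleft\kappa(h)$. The case of a monomial $L$ and a compound $R$ is the mirror image.

Suppose both are compound. By Lemmas 4.5.2 and 4.4.1, we have $L\in\{x+yz,\ xz+y\}$ and $R\in\{xy+z,\ y+xz\}$. The two expansions in (4.1) are as follows.

| $L$ | $R$ | $L(a,b,c+d)$ | $R(a+b,c,d)$ |
|---|---|---|---|
| $x+yz$ | $xy+z$ | $a+bc+d$ | $a+bc+d$ |
| $xz+y$ | $y+xz$ | $c+ad+b$ | $c+ad+b$ |
| $x+yz$ | $y+xz$ | $a+c+bd$ | $c+a+bd$ |
| $xz+y$ | $xy+z$ | $ac+d+b$ | $ac+b+d$ |

Only the first two rows are possible. In each of them, $L$ and $R$ determine every product $fh$ by induction on $|f|+|h|$. They give the two laws in (3). ∎
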